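\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Extremal metrics over quadrilaterals]
{Extremal toric $4$-orbifolds and quadrilaterals:\\ a short proof of the ambitoric existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Calderbank and Gauduchon proved that a compact toric $4$-orbifold with $b_2=2$ carries an extremal K\"ahler metric precisely when its labelled quadrilateral is K-polystable, and that the metric is then ambitoric. We give a short elementary proof. A single explicit map from the square, depending on one parameter, handles all quadrilaterals. Stability along the two diagonals determines the parameter, and the extremal equation becomes a linear problem for two quartics, which is solved by inspection. The extremal affine function is never computed.
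\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the existence of extremal K\"ahler metrics, in the sense of E.~Calabi~\cite{Cal}, on compact toric $4$-orbifolds whose momentum polygon is a quadrilateral. The problem was solved by V.~Apostolov, D.~Calderbank and P.~Gauduchon~\cite{ACG2}. They showed that existence is equivalent to toric K-polystability, and that the extremal metric is \emph{ambitoric}: it is conformal to a toric K\"ahler metric of the opposite orientation. Our purpose is to prove their result, Theorem~\ref{thm:main} below, by a much shorter route.

The equivalence between existence and stability for toric varieties was conjectured by S.~Donaldson~\cite{Don1}. It was obtained by analytic methods for surfaces with constant scalar curvature~\cite{Don3}, and for extremal metrics on smooth toric surfaces by B.~Chen, A.-M.~Li and L.~Sheng~\cite{CLS}. Such methods do not identify the metric. The explicit approach to quadrilaterals is due to E.~Legendre~\cite{Leg}, who settled the \emph{equipoised} case, in which the extremal affine function $\zeta$ takes the same value at the midpoints of the two diagonals. Her strategy was to separate variables, find a formal solution involving two polynomials $A$ and $B$, and read off their positivity from stability. It is followed in~\cite{ACG2}, and we follow it too.

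The difficulty lies in finding the formal solution. In~\cite{ACG2}, $\zeta$ is first computed explicitly, in order to show that stability makes it positive at the midpoints of the diagonals. Coordinates are then selected from a pencil of conics, using factorization structures and Newton's theorem on inscribed ellipses. Finally, the formal solution is obtained by comparing two linear conditions on the labels. This is done separately for positive and negative ambitoric metrics, using the extremality conditions of~\cite{ACG1}, while equipoised trapezia are referred to~\cite{Leg}. The later treatments of quadrilaterals known to us~\cite{AAS,Sek} build on this construction.

Three observations replace these steps. First, the piecewise linear function with values $-1,1,-1,1$ at successive vertices has zero integral on every edge. The midpoint rule on two triangles then gives the required positivity of $\zeta$ at once (Lemma~\ref{l:diag}). Second, the coordinates can be written down. They come from the interpolation of the vertices with denominator $1+txy$, where $t$ is given by the ratio of the two midpoint values of $\zeta$. Third, in these coordinates the scalar curvature of the five monomials of degree at most four shows directly that the equation is solvable, with a free constant. We use the constant to match the label on one edge, and the definition of $\zeta$ forces the other three labels to match (Proposition~\ref{p:formal}). No cases are distinguished until we come to name the metric that has been found.

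The metrics themselves are those discovered in~\cite{ACG1}, and the scalar curvature formula below is a form of the one given there. Related descriptions of them, by Levi--K\"ahler reduction, CR twists and separable geometries, appear in~\cite{ACGL,AC,Puc}. Our map from the square is the rational bilinear patch familiar from geometric modelling. We use no result from these papers or from~\cite{ACG2,Leg}: the only input is the standard description of toric K\"ahler metrics in Proposition~\ref{p:toric}.

\medbreak
Section~\ref{s:toric} recalls that description, together with the stability condition. Section~\ref{s:quad} treats the diagonals and introduces the coordinates. In section~\ref{s:ambi} we study the metrics which separate in these coordinates, and in section~\ref{s:ext} we construct the formal solution and prove the theorem.

\section{Toric metrics and polystability}\label{s:toric}

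\subsection{Toric K\"ahler $4$-orbifolds}

Let $(M,\omega,\T)$ be a compact toric symplectic $4$-orbifold, with momentum map $\mu\colon M\to\tor^*$. The image of $\mu$ is a convex polygon $\Delta$ with $b_2(M)+2$ edges $F_k$. Each edge is labelled by an affine function $L_k$, which vanishes on $F_k$ and is positive on the interior $\Delta^0$; we put $u_k=dL_k\in\tor$ (see~\cite{LT}).

By a \emph{toric metric} we mean a $\T$-invariant $\omega$-compatible K\"ahler metric on $M$. Such a metric determines angular coordinates $\theta$ on $M^0=\mu^{-1}(\Delta^0)$ in which
\begin{equation}\label{eq:g}
g=\ip{d\mu,\bG,d\mu}+\ip{d\theta,\bH,d\theta},\qquad \omega=\ip{d\mu\wedge d\theta},
\end{equation}
where $\bH\colon\Delta^0\to S^2\tor^*$ is positive definite and $\bG=\bH^{-1}$~\cite{Gui}. For any smooth $S^2\tor^*$-valued function $\bH$ we set
\[
S(\bH)=-\sum_{r,s}\frac{\partial^2H_{rs}}{\partial\xi_r\partial\xi_s},
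\]
where $\xi_1,\xi_2$ are affine coordinates on $\tor^*$. Hessians are also taken in affine coordinates.

\begin{defn}
A smooth function $\bH\colon\Delta\to S^2\tor^*$ has \emph{weights} $\rho_k\in\R$ if, for each $k$,
\begin{equation}\label{eq:bdry}
\bH(u_k,\cdot)=0\quad\text{and}\quad d\bigl(\bH(u_k,u_k)\bigr)=2\rho_ku_k\quad\text{at all points of }F_k.
\end{equation}
It has \emph{unit weights} if this holds with every $\rho_k=1$.
\end{defn}

The following facts are standard. For (a) see~\cite[\S1]{ACGT}, for (b) see~\cite{Abr1} and also~\cite{ACGT,Don2}, and for (c) see~\cite{Abr0}.

\begin{prop}\label{p:toric}
\textup{(a)} The function $\bH$ of a toric metric is smooth on $\Delta$ and has unit weights. Conversely, suppose that $\bH$ is smooth on $\Delta$, has unit weights, is positive definite on $\Delta^0$, and is positive on $\tor/\R u_k$ along the interior of each $F_k$. Then $\bH$ defines, by~\eqref{eq:g}, a smooth $\T$-invariant $\omega$-compatible almost K\"ahler metric on $M$.

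\textup{(b)} For a toric metric, $\bG=\Hess\bigl(\frac12\sum_kL_k\log L_k+f\bigr)$ with $f$ smooth on $\Delta$.

\textup{(c)} A toric metric has scalar curvature $S(\bH)$, and is extremal if and only if this is an affine function.
\end{prop}

\subsection{Formal solutions and K-polystability}

Fix a Lebesgue measure $\lambda$ on $\tor^*$, and let $\nu$ be the measure on $\partial\Delta$ with $|u_k\wedge d\nu|=d\lambda$ on $F_k$. The \emph{extremal affine function} is the unique affine function $\zeta$ for which
\[
\cF(f)=\int_{\partial\Delta}f\,d\nu-\frac12\int_\Delta\zeta f\,d\lambda
\]
vanishes on all affine $f$. A \emph{convex PL function} is the maximum of finitely many affine functions.

\begin{defn}
$(M,\omega,\T)$ is \emph{K-polystable} (in full: analytically relatively K-polystable with respect to toric degenerations) if $\cF(f)>0$ for every convex PL function $f$ which is not affine on $\Delta$. A \emph{formal extremal solution} is a smooth $\bH\colon\Delta\to S^2\tor^*$, not necessarily positive, with unit weights and $S(\bH)=\zeta$.
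\end{defn}

For a convex PL function $f$, let $u_e$ be the jump of $df$ across a crease $e$, and define a measure $\nu_e$ on $e$ by $|u_e\wedge d\nu_e|=d\lambda$. We interpret
\begin{equation}\label{eq:crease}
\int_\Delta\tr(\bH\Hess f)\,d\lambda=\sum_e\int_e\bH(u_e,u_e)\,d\nu_e .
\end{equation}
The next lemma is Donaldson's integration by parts~\cite{Don1}.

\begin{lemma}\label{l:parts}
If $\bH$ has weights $\rho_k$, and $f$ is smooth on $\Delta$ or convex PL, then
\[
2\sum_k\rho_k\int_{F_k}f\,d\nu-\int_\Delta S(\bH)f\,d\lambda=\int_\Delta\tr(\bH\Hess f)\,d\lambda .
\]
In particular, for a formal extremal solution,
\begin{equation}\label{eq:futaki}
2\cF(f)=\int_\Delta\tr(\bH\Hess f)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The vector field $V$ with components $V_r=\sum_s(H_{rs}\,\partial_sf-f\,\partial_sH_{rs})$ has divergence $\tr(\bH\Hess f)+S(\bH)f$. Taking $\xi_1=L_k$, we see from~\eqref{eq:bdry} that $u_k(V)=-2\rho_kf$ on $F_k$. For smooth $f$, the result is now the divergence theorem. For PL $f$, apply that theorem on each polygon where $f$ is affine. Across a crease $e$, $V$ jumps by $\bH(u_e,\cdot)$, and this produces~\eqref{eq:crease}.
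\end{proof}

We deduce two known general facts, due to B.~Zhou and X.~Zhu~\cite{ZZ} and to D.~Guan~\cite{Guan} respectively.

\begin{prop}\label{p:nec}
If $(M,\omega,\T)$ has an extremal toric metric, then it is K-polystable. Any two extremal toric metrics have the same $\bH$.
\end{prop}

\begin{proof}
For an extremal toric metric $S(\bH)$ is affine, so Lemma~\ref{l:parts}, applied to affine $f$, gives $S(\bH)=\zeta$. Thus $\bH$ is a formal extremal solution. It is positive definite on $\Delta^0$, so~\eqref{eq:crease} and~\eqref{eq:futaki} give K-polystability.

Given two extremal toric metrics, $\bG_1-\bG_0=\Hess f$ with $f$ smooth on $\Delta$, by Proposition~\ref{p:toric}(b). Subtracting the two instances of~\eqref{eq:futaki} for this $f$ gives
\[
0=\int_\Delta\tr\bigl((\bH_0-\bH_1)(\bG_1-\bG_0)\bigr)\,d\lambda .
\]
The integrand is the sum of $a+a^{-1}-2$ over the eigenvalues $a>0$ of the diagonalizable endomorphism $\bH_0\bG_1$. Hence these all equal $1$, and $\bH_0=\bH_1$.
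\end{proof}

\section{Diagonals and coordinates on a quadrilateral}\label{s:quad}

From now on $\Delta$ is a quadrilateral. We denote its vertices by $v_{ij}$, $i,j\in\{\pm1\}$, with $v_{ij}$ opposite to $v_{-i,-j}$. The midpoints of the diagonals are
\[
m_+=\tfrac12(v_{1,1}+v_{-1,-1}),\qquad m_-=\tfrac12(v_{1,-1}+v_{-1,1}).
\]
Following~\cite{Leg}, $\Delta$ is \emph{equipoised} if $\zeta(m_+)=\zeta(m_-)$. It is a \emph{trapezium} if it has at least one pair of parallel edges.

\subsection{Stability along the diagonals}

The following statement is obtained in~\cite[\S2.2]{ACG2} from an explicit formula for $\zeta$.

\begin{lemma}\label{l:diag}
If $(M,\omega,\T)$ is K-polystable, then $\zeta(m_+)>0$ and $\zeta(m_-)>0$.
\end{lemma}

\begin{proof}
Cut $\Delta$ into two triangles along the diagonal with midpoint $m_\pm$. Let $f$ be affine on each triangle, equal to $-1$ on the diagonal, and equal to $1$ at the other two vertices. Then $f$ is convex PL and not affine. It vanishes at the midpoint of every edge of $\Delta$, so $\int_{\partial\Delta}f\,d\nu=0$.

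The mean of a quadratic polynomial over a triangle is the mean of its values at the midpoints of the three sides. For $\zeta f$, on either triangle, these values are $0$, $0$ and $-\zeta(m_\pm)$. Therefore $\cF(f)=\frac16\lambda(\Delta)\,\zeta(m_\pm)$.
\end{proof}

In the K-polystable case there is thus a unique $t\in(-1,1)$ with
\begin{equation}\label{eq:t}
(1+t)^2\zeta(m_+)=(1-t)^2\zeta(m_-),
\end{equation}
and $t=0$ if and only if $\Delta$ is equipoised.

\subsection{A family of maps from the square}

Choose affine coordinates on $\tor^*$ in which $m_++m_-=0$, $v_{1,1}-v_{-1,-1}=(2,2)$ and $v_{1,-1}-v_{-1,1}=(2,-2)$, and take $d\lambda=d\xi_1d\xi_2$. Writing $m_+=(\alpha,\beta)$, we have
\[
v_{ij}=(i,j)+ij\,(\alpha,\beta).
\]
The diagonals cross in $\Delta^0$, which means that $|\alpha\pm\beta|<1$. The edges have midpoints $(\pm1,0)$ and $(0,\pm1)$, and $\Delta$ is a trapezium if and only if $\alpha\beta=0$.

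Fix $t\in(-1,1)$. On the square $D=[-1,1]^2$ define
\begin{gather}
q=1+txy,\qquad p=1-txy+(\beta-t\alpha)x+(\alpha-t\beta)y,\qquad h=p/q,\notag\\
\mu(x,y)=\frac1q\bigl(x+ty+\alpha(t+xy),\ y+tx+\beta(t+xy)\bigr).\label{eq:mu}
\end{gather}
Subscripts $x,y$ will denote partial derivatives. We call a polynomial of the form $a=a_0+a_1x+a_2y+a_3xy$ \emph{bi-affine}. On such polynomials the expression
\[
[a,b]=ab_{xy}+a_{xy}b-a_xb_y-a_yb_x
\]
is the constant $a_0b_3+a_3b_0-a_1b_2-a_2b_1$. This bilinear form is the tensor product of the Wronskians on affine functions of $x$ and on affine functions of $y$.

\begin{lemma}\label{l:coord}
\textup{(a)} The functions $p$ and $q$ are positive on $D$. For every affine function $f$ on $\tor^*$, the function $q\,f(\mu)$ is bi-affine and $[p,q\,f(\mu)]=0$.

\textup{(b)} The map $\mu$ satisfies
\begin{equation}\label{eq:str}
q\mu_{xx}+2q_x\mu_x=0,\qquad q\mu_{yy}+2q_y\mu_y=0,\qquad h\mu_{xy}=h_y\mu_x+h_x\mu_y .
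\end{equation}

\textup{(c)} The map $\mu$ is a diffeomorphism from $D$ to $\Delta$, with Jacobian $(1-t^2)p/q^3$. It sends the sides of $D$ to the edges of $\Delta$, and each segment $x=\mathrm{const}$ or $y=\mathrm{const}$ to a straight segment.
\end{lemma}

\begin{proof}
(a) A bi-affine function is positive on $D$ if it is positive at the corners. There $q=1+tij$ and $p=(1-tij)(1+\beta i+\alpha j)$. The function $q$ and the two components of $q\mu$ have coefficient vectors $(1,0,0,t)$, $(t\alpha,1,t,\alpha)$ and $(t\beta,t,1,\beta)$. Each of these pairs to zero with the coefficient vector $(1,\beta-t\alpha,\alpha-t\beta,-t)$ of $p$.

(b) The first two equations say that $(q\mu)_{xx}=(q\mu)_{yy}=0$. The third follows from (a) and the Leibniz rule, which gives
\[
[p,q\mu]=[p,q]\,\mu+q^2(h\mu_{xy}-h_y\mu_x-h_x\mu_y).
\]

(c) By~\eqref{eq:str}, $j_\mu=\det(\mu_x,\mu_y)$ satisfies $dj_\mu=j_\mu\,d\log(h/q^2)$. At the origin $\mu_x=(1,t)$ and $\mu_y=(t,1)$, so $j_\mu=(1-t^2)h/q^2$, which is positive on $D$. Comparing values at the corners, we find
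\begin{equation}\label{eq:patch}
q\,f(\mu)=\tfrac14\sum_{i,j}(1+tij)(1+ix)(1+jy)\,f(v_{ij})
\end{equation}
for all affine $f$. So $\mu(x,y)$ is a weighted mean of the vertices, and $\mu$ maps the interior of $D$ into $\Delta^0$ and each side bijectively onto an edge. On the interior it is therefore a proper local diffeomorphism to $\Delta^0$, hence a covering, hence a diffeomorphism. The coordinate curves are straight because $\mu_{xx}$ is parallel to $\mu_x$, and $\mu_{yy}$ to $\mu_y$.
\end{proof}

We may now regard $x$ and $y$ as coordinates on $\Delta$, and as functions on $M$. The momentum map is then given by~\eqref{eq:mu}.

\section{Ambitoric metrics over a quadrilateral}\label{s:ambi}

In this section $t\in(-1,1)$ is arbitrary. To smooth functions $A(x)$ and $B(y)$ on $[-1,1]$ we associate the smooth $S^2\tor^*$-valued function
\begin{equation}\label{eq:H}
\bH^{A,B}=h^{-1}\bigl(A(x)\,\mu_x\otimes\mu_x+B(y)\,\mu_y\otimes\mu_y\bigr)
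\end{equation}
on $\Delta$. It depends linearly on $(A,B)$.

\subsection{Boundary values and scalar curvature}

\begin{lemma}\label{l:scal}
\textup{(a)} If $A(\pm1)=B(\pm1)=0$, then $\bH^{A,B}$ satisfies~\eqref{eq:bdry} for some weights $\rho_k$. The weight of the edge $x=1$ is a fixed nonzero multiple of $A'(1)$.

\textup{(b)} For any $A$ and $B$ we have $-pq\,S(\bH^{A,B})=\cD(A,B)$, where
\[
\cD(A,B)=q^5\bigl((A/q^3)_{xx}+(B/q^3)_{yy}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\bH=\bH^{A,B}$.

(a) Let $L$ be the label of the edge $x=i$, where $i=\pm1$, and let $u=dL$. Along this edge $A=0$, $L_y=0$ and $L_x\neq0$, so $\bH(u,\cdot)=0$ there. Since $\bH(u,u)=h^{-1}(AL_x^2+BL_y^2)$, along the edge we also have
\[
d\bigl(\bH(u,u)\bigr)=h^{-1}A'(i)L_x^2\,dx=A'(i)\,(L_x/h)\,u .
\]
By~\eqref{eq:str}, $(L_x/h)_y=h_xL_y/h^2$, so $L_x/h$ is a nonzero constant along the edge. The edges $y=\pm1$ are treated in the same way.

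(b) Let $f$ be smooth with compact support in $\Delta^0$. The first equation in~\eqref{eq:str} gives $(qf)_{xx}=q\Hess f(\mu_x,\mu_x)$, and similarly for $y$. Using Lemma~\ref{l:coord}(c), we obtain
\[
\int_\Delta\tr(\bH\Hess f)\,d\lambda=(1-t^2)\int_Dq^{-3}\bigl(A\,(qf)_{xx}+B\,(qf)_{yy}\bigr)\,dx\,dy .
\]
Integrate by parts twice on each side. The left side becomes $-(1-t^2)\int_DS(\bH)\,fpq^{-3}\,dx\,dy$, and the right side becomes $(1-t^2)\int_D\cD(A,B)\,fq^{-4}\,dx\,dy$. As $f$ is arbitrary, the result follows.
\end{proof}

\subsection{The ambitoric structure and its normal forms}

We recall the terminology of~\cite{ACG1,ACG2}. A toric metric $g$ is \emph{ambitoric} if some conformal metric $\tilde g$ is K\"ahler for a complex structure of the opposite orientation, and the generators of $\T$ are Poisson-commuting hamiltonian Killing fields for this structure too. The metric $g$ is \emph{of Calabi type} if
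\begin{equation}\label{eq:calabi}
g=z\Bigl(g_\Sigma+\frac{dz^2}{z^2C(z)}+C(z)\,\eta^2\Bigr),\qquad\omega=z\,\omega_\Sigma+dz\wedge\eta,\qquad d\eta=\omega_\Sigma,
\end{equation}
where $z>0$ and $(g_\Sigma,\omega_\Sigma)$ is a K\"ahler structure in real dimension two. It is \emph{regular} if $(g,\omega)$ is one of the two structures
\begin{equation}\label{eq:regular}
\begin{split}
g_\pm&=\Bigl(\frac{X-Y}Q\Bigr)^{\pm1}\Bigl(\frac{dX^2}{\sA(X)}+\frac{dY^2}{\sB(Y)}+\frac{\sA(X)\,\Theta(Y)^2+\sB(Y)\,\Theta(X)^2}{(X-Y)^2Q^2}\Bigr),\\
\omega_\pm&=\Bigl(\frac{X-Y}Q\Bigr)^{\pm1}\frac{dX\wedge\Theta(Y)\pm dY\wedge\Theta(X)}{(X-Y)Q}.
\end{split}
\end{equation}
Here $X>Y$, $Q=Q_0XY+Q_1(X+Y)+Q_2$ has constant coefficients, and $\Theta(z)=z^2d\tau_0+2z\,d\tau_1+d\tau_2$, where the $\tau_r$ are linear in the angular coordinates and satisfy $2Q_1\tau_1=Q_0\tau_2+Q_2\tau_0$.

\begin{prop}\label{p:ambi}
Suppose that $A$ and $B$ vanish at $\pm1$ and are positive on $(-1,1)$, and that $\bH^{A,B}$ has unit weights. Then there is a toric metric on $M$ with $\bH=\bH^{A,B}$, and every such metric is ambitoric. It is regular on $M^0$ unless $t=0$ and $\Delta$ is a trapezium. In that case it is of Calabi type or a K\"ahler product.
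\end{prop}

\begin{proof}
The function $\bH^{A,B}$ is positive definite on $\Delta^0$. On the interior of an edge it is a positive multiple of the square of a tangent vector to that edge. By Proposition~\ref{p:toric}(a), it defines an almost K\"ahler metric on $M$. Let $g$ be any smooth metric on $M$ of the form~\eqref{eq:g} with $\bH=\bH^{A,B}$. Setting $\vartheta_1=\ip{\mu_x,d\theta}/h$ and $\vartheta_2=\ip{\mu_y,d\theta}/h$, we have on $M^0$
\begin{equation}\label{eq:sep}
g=h\Bigl(\frac{dx^2}A+A\vartheta_1^2+\frac{dy^2}B+B\vartheta_2^2\Bigr),\qquad\omega=h\,(dx\wedge\vartheta_1+dy\wedge\vartheta_2).
\end{equation}
Define an almost hermitian structure of the opposite orientation by
\[
\tilde g=h^{-2}g,\qquad\tilde\omega=h^{-1}(dx\wedge\vartheta_1-dy\wedge\vartheta_2).
\]

\smallbreak\noindent\textbf{Both structures are K\"ahler.}
By the third equation in~\eqref{eq:str}, the form $h^{-2}(\mu_xdx-\mu_ydy)$ is closed, so it equals $d\tilde\mu$ for a smooth map $\tilde\mu\colon\Delta\to\tor^*$. Thus $\tilde\omega=\ip{d\tilde\mu\wedge d\theta}$ is closed, and $\tilde\mu$ is an invariant momentum map for it.

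Again by~\eqref{eq:str}, $(\mu_x/h)_x$ and $(\mu_y/h)_x$ are multiples of $\mu_x$, while $(\mu_x/h)_y$ and $(\mu_y/h)_y$ are multiples of $\mu_y$. So $d\vartheta_1$ and $d\vartheta_2$ are combinations of $dx\wedge\vartheta_1$ and $dy\wedge\vartheta_2$, which have type $(1,1)$ for both almost complex structures. The $(1,0)$-forms of these structures are spanned by $dx/A+\sqrt{-1}\,\vartheta_1$ and $dy/B\pm\sqrt{-1}\,\vartheta_2$, whose exterior derivatives therefore have type $(1,1)$. Hence both structures are integrable on $M^0$. Since $M^0$ is dense, $g$ is K\"ahler on $M$.

The metric $\tilde g$ is smooth on $M$, because $h$ is smooth and positive on $\Delta$. To extend $\tilde\omega$, work in a uniformizing chart which is a ball in $\C^2$, with the complement of $M^0$ contained in $\{z_1z_2=0\}$. Fix a point $o$ off this set, and transport $\tilde\omega_o$ by $\tilde g$-parallel translation along straight segments from $o$. The resulting smooth form agrees with the parallel form $\tilde\omega$ outside two real hyperplanes, and so on all of $M^0$. Thus $(\tilde g,\tilde\omega)$ is K\"ahler on $M$, and $g$ is ambitoric.

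\smallbreak
It remains to read off the normal form. A change of variables $X=X(x)$, $Y=Y(y)$ preserves the shape of~\eqref{eq:sep}, with $\sA=(X')^2A$ and $\sB=(Y')^2B$ in place of $A$ and $B$. Note also that a bi-affine function of $(X,Y)$ pairs to zero with $X-Y$ if and only if it is symmetric.

\smallbreak\noindent\textbf{Case 1: $t\neq0$.}
Choose $c$ with $1<c<1/|t|$, and put
\[
X=\frac1{x+c},\qquad Y=\frac{ty}{cty-1},\qquad E=(x+c)(1-cty)>0.
\]
Division by $E$ takes bi-affine functions of $(x,y)$ to bi-affine functions of $(X,Y)$, and it takes $q$ to $X-Y$. It multiplies the pairing by a nonzero constant, since each Wronskian is an area form on a $2$-dimensional space. By Lemma~\ref{l:coord}(a), $Q=p/E$ is symmetric, $h=Q/(X-Y)$, and $(X-Y)\mu$ is bi-affine and pairs to zero with $Q$. Splitting $(X-Y)\mu$ into its skew and symmetric parts gives
\[
\mu=\mathrm{const}-\frac{n_0XY+n_1(X+Y)+n_2}{X-Y},\qquad 2Q_1n_1=Q_0n_2+Q_2n_0,
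\]
with $n_r\in\tor^*$. Setting $\tau_r=\ip{n_r,\theta}$, we get
\[
\ip{\mu_X,d\theta}=\frac{\Theta(Y)}{(X-Y)^2},\qquad\ip{\mu_Y,d\theta}=-\frac{\Theta(X)}{(X-Y)^2}.
\]
So~\eqref{eq:sep} is the structure $(g_-,\omega_-)$ of~\eqref{eq:regular}.

\smallbreak\noindent\textbf{Case 2: $t=0$ and $\alpha\beta\neq0$.}
Put $X=1+\beta x$ and $Y=-\alpha y$. Then $q=1$ and $h=p=X-Y$, so $\mu$ is bi-affine and symmetric: $\mu=2n_1XY+n_2(X+Y)+\mathrm{const}$. Set $\tau_0=0$, $\tau_1=\ip{n_1,\theta}$ and $\tau_2=\ip{n_2,\theta}$. Then $\ip{\mu_X,d\theta}=\Theta(Y)$ and $\ip{\mu_Y,d\theta}=\Theta(X)$, so~\eqref{eq:sep} is $(g_+,\omega_+)$ with $Q=1$.

\smallbreak\noindent\textbf{Case 3: $t=0$ and $\alpha\beta=0$.}
By symmetry we may assume $\alpha=0$. Then $h=1+\beta x$, $h\vartheta_1=d\theta_1+\beta y\,d\theta_2$ and $\vartheta_2=d\theta_2$. If $\beta=0$, then~\eqref{eq:sep} is a K\"ahler product. Otherwise it is~\eqref{eq:calabi}, with
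\[
z=h,\qquad\eta=\beta^{-1}d\theta_1+y\,d\theta_2,\qquad C=\beta^2A/z^2,\qquad g_\Sigma=dy^2/B+B\,d\theta_2^2.\qedhere
\]
\end{proof}

\section{Extremal metrics and stable quadrilaterals}\label{s:ext}

\subsection{The formal extremal solution}

\begin{prop}\label{p:formal}
If $t\in(-1,1)$ satisfies~\eqref{eq:t}, then there are polynomials $A$ and $B$ of degree at most four, vanishing at $\pm1$, such that $\bH^{A,B}$ is a formal extremal solution.
\end{prop}

\begin{proof}
Write $w=txy$ and $\kappa=1-4w+w^2$, and let $W$ be the span of
\[
x^2,\quad y^2,\quad(1-w)x,\quad(1-w)y,\quad\kappa .
\]

\smallbreak\noindent\textbf{Step 1: $pq\zeta$ lies in $W$.}
Let $q\zeta=Z_0+Z_1x+Z_2y+Z_3xy$. By~\eqref{eq:patch},
\[
2Z_0=(1+t)\zeta(m_+)+(1-t)\zeta(m_-),\qquad2Z_3=(1+t)\zeta(m_+)-(1-t)\zeta(m_-),
\]
so~\eqref{eq:t} says exactly that $Z_3=-tZ_0$. Hence
\[
q\zeta=Z_0(1-w)+Z_1x+Z_2y,\qquad p=(1-w)+p_1x+p_2y,
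\]
with $p_1,p_2$ constant. The relation $[p,q\zeta]=0$ of Lemma~\ref{l:coord}(a) now reads $Z_1p_2+Z_2p_1=-2tZ_0$. Multiplying out, we find that modulo the first four generators of $W$,
\[
pq\zeta\equiv Z_0(1-w)^2+(Z_1p_2+Z_2p_1)xy=Z_0\bigl((1-w)^2-2w\bigr)=Z_0\kappa .
\]

\smallbreak\noindent\textbf{Step 2: the equation in the interior.}
Since $\cD(A,0)=(1+w)^2A''-6ty(1+w)A'+12t^2y^2A$, we have the following table.
\[
\begin{array}{c|ccccc}
A&1&x&x^2&x^3&x^4\\\hline
\cD(A,0)&12t^2y^2&-6t(1-w)y&2\kappa&6(1-w)x&12x^2
\end{array}
\]
The values of $\cD(0,B)$ are obtained by exchanging $x$ and $y$. The polynomials $x^4-1$, $x^3-x$ and $x^2-1$, which vanish at $\pm1$, are thus sent to
\[
12(x^2-t^2y^2),\qquad6(1-w)(x+ty),\qquad2\kappa-12t^2y^2 .
\]
As $|t|<1$, these three functions and their images under $x\leftrightarrow y$ span $W$. By Step~1, there are polynomials $A,B$ of degree at most four, vanishing at $\pm1$, with $\cD(A,B)=-pq\zeta$. By Lemma~\ref{l:scal}(b), this means that $S(\bH^{A,B})=\zeta$.

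\smallbreak\noindent\textbf{Step 3: the weights.}
Let $P(z)=(1-z^2)(1-t^2z^2)$. By the table,
\[
\cD(P(x),0)=12t^2(x^2+y^2)-2(1+t^2)\kappa,
\]
which is symmetric in $x$ and $y$. So $\cD(P(x),-P(y))=0$, and we may add any multiple of $(P,-P)$ to $(A,B)$. Since $P'(1)\neq0$, Lemma~\ref{l:scal}(a) allows us to choose this multiple so that the edge $x=1$ has weight $1$.

Now apply Lemma~\ref{l:parts} to $\bH^{A,B}$ and an affine function $f$. Because $S(\bH^{A,B})=\zeta$ and $\cF(f)=0$, it gives
\[
\sum_k(\rho_k-1)\,\nu(F_k)\,f(c_k)=0,
\]
where $c_k$ is the midpoint of $F_k$. One of the four terms is already zero. No three of the midpoints $(\pm1,0)$, $(0,\pm1)$ are collinear, so $f$ can take arbitrary values at the other three. Hence $\rho_k=1$ for every $k$.
\end{proof}

\subsection{Existence and K-polystability}

\begin{thm}[Apostolov--Calderbank--Gauduchon \cite{ACG2}]\label{thm:main}
For a compact toric symplectic $4$-orbifold $(M,\omega,\T)$ whose momentum polygon $\Delta$ is a quadrilateral, the following conditions are equivalent.
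\begin{enumerate}
\item[(i)] $M$ carries an extremal toric metric.
\item[(ii)] $(M,\omega,\T)$ is K-polystable.
\item[(iii)] $M$ carries an extremal toric metric which is ambitoric. This metric is of Calabi type or a K\"ahler product if $\Delta$ is an equipoised trapezium, and is regular on $M^0$ otherwise.
\end{enumerate}
Moreover, every extremal toric metric on $M$ is ambitoric.
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Proposition~\ref{p:nec}.

Assume (ii). By Lemma~\ref{l:diag} we can define $t\in(-1,1)$ by~\eqref{eq:t}. Let $\bH=\bH^{A,B}$ be the formal extremal solution of Proposition~\ref{p:formal}. For $s\in(-1,1)$, the curve $e=\{x=s\}$ is a straight segment crossing $\Delta^0$. Let $\ell$ be a nonzero affine function vanishing on $e$, so that $\ell_y=0$ and $\ell_x\neq0$ along $e$. By~\eqref{eq:crease}, \eqref{eq:futaki} and~\eqref{eq:H},
\[
0<2\cF\bigl(\max(\ell,0)\bigr)=\int_e\bH(d\ell,d\ell)\,d\nu_e=A(s)\int_eh^{-1}\ell_x^2\,d\nu_e .
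\]
Thus $A>0$ on $(-1,1)$, and likewise $B>0$ on $(-1,1)$.

Proposition~\ref{p:ambi} now yields an ambitoric toric metric on $M$. Its scalar curvature is $\zeta$, so it is extremal. Since $t=0$ exactly when $\Delta$ is equipoised, it has the type asserted in (iii).

Finally, if $g$ is any extremal toric metric, then (ii) holds, and Proposition~\ref{p:nec} shows that $g$ has $\bH=\bH^{A,B}$. By Proposition~\ref{p:ambi}, $g$ is ambitoric.
\end{proof}

\begin{rem}
The proof also recovers the stability test of~\cite{ACG2}: K-polystability holds if and only if $\zeta(m_\pm)>0$ and the quartics $A,B$ of Proposition~\ref{p:formal} are positive on $(-1,1)$. The parameter $t$ takes the place of the conic used there. It is given by $(1-t)/(1+t)=\sqrt{\zeta(m_+)/\zeta(m_-)}$, and $A$ and $B$ are then found by linear algebra from the table above.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Abr0} M.~Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998), 641--651.

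\bibitem{Abr1} M.~Abreu, \emph{K\"ahler metrics on toric orbifolds}, J. Differential Geom. \textbf{58} (2001), 151--187.

\bibitem{AAS} V.~Apostolov, H.~Auvray and L.~M.~Sektnan, \emph{Extremal K\"ahler Poincar\'e type metrics on toric varieties}, arXiv:1711.08424.

\bibitem{AC} V.~Apostolov and D.~M.~J.~Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, arXiv:1810.10618.

\bibitem{ACG1} V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon, \emph{Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures}, J. Reine Angew. Math. \textbf{721} (2016), 109--147; arXiv:1302.6975.

\bibitem{ACG2} V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon, \emph{Ambitoric geometry II: Extremal toric surfaces and Einstein $4$-orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1075--1112. Section numbers refer to arXiv:1302.6979.

\bibitem{ACGL} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and E.~Legendre, \emph{Levi--K\"ahler reduction of CR structures, products of spheres, and toric geometry}, arXiv:1708.05253.

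\bibitem{ACGT} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and C.~W.~T{\o}nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, II: Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

\bibitem{Cal} E.~Calabi, \emph{Extremal K\"ahler metrics}, in: Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982, 259--290.

\bibitem{CLS} B.~Chen, A.-M.~Li and L.~Sheng, \emph{Extremal metrics on toric surfaces}, arXiv:1008.2607.

\bibitem{Don1} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{Don2} S.~K.~Donaldson, \emph{Interior estimates for solutions of Abreu's equation}, Collect. Math. \textbf{56} (2005), 103--142.

\bibitem{Don3} S.~K.~Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. \textbf{19} (2009), 83--136.

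\bibitem{Guan} D.~Guan, \emph{On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. \textbf{6} (1999), 547--555.

\bibitem{Gui} V.~Guillemin, \emph{K\"ahler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem{Leg} E.~Legendre, \emph{Toric geometry of convex quadrilaterals}, J. Symplectic Geom. \textbf{9} (2011), 343--385.

\bibitem{LT} E.~Lerman and S.~Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4201--4230.

\bibitem{Puc} R.~P\'u\v{c}ek, \emph{Toric separable geometries and extremal K\"ahler metrics}, arXiv:2511.01722.

\bibitem{Sek} L.~M.~Sektnan, \emph{An investigation of stability on certain toric surfaces}, New York J. Math. \textbf{24} (2018), 317--354.

\bibitem{ZZ} B.~Zhou and X.~Zhu, \emph{K-stability on toric manifolds}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3301--3307.

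\end{thebibliography}
\end{document}
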